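\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Kato}{\mathrm{Kato}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
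\newcommand{\dl}{\widetilde{\delta}}
\newcommand{\kn}{\widetilde{\boldsymbol{\delta}}}
\newcommand{\ks}{\boldsymbol{\kappa}}
\newcommand{\kb}{\overline{\kappa}}

\begin{document}

\title{Kurihara numbers and Selmer groups via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform on $\Gamma_0(N)$ and $p\geq 3$ a prime at which its Galois representation has large image. C.-H.~Kim proved that the Kurihara numbers of $f$, unless they all vanish, determine the Bloch--Kato Selmer group of the central critical twist. We give a simpler proof in the same generality. The Selmer group modulo a power of $p$ is the kernel of an alternating matrix, and Cramer's rule expresses Kurihara numbers through its minors. We use neither the structure theory of Kolyvagin systems, nor the Cassels--Tate pairing, nor the functional equation, and $p=3$ needs no separate treatment.
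\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The subject of this paper is the recovery of the Bloch--Kato Selmer group of a newform $f$, as a module, from the modular symbols of $f$. The relevant quantities are the Kurihara numbers $\dl_n$, which are sums of modular symbols weighted by discrete logarithms. After work of Kurihara \cite{Kur} on elliptic curves, Kim \cite[Thm.~1.1]{Kim} showed that their valuations give the corank and all the elementary divisors of the Selmer group. He assumes only that the Galois image is large and that some $\dl_n$ is non-zero.

Kim starts from the Mazur--Rubin structure theorem for the $p$-strict Selmer group \cite{MR}. That theorem rests on the connectedness of the graph of core vertices, which for $p=3$ is a separate theorem of Sakamoto \cite{Sak}. He then passes to the Bloch--Kato Selmer group by an induction using Flach's pairing \cite{Fla} and the functional equation.

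We replace all of this by one computation. For a suitable square-free integer $n_0$, global duality presents the $\pi^m$-torsion of the Selmer group as the kernel of a matrix $E$ over $\cO/\pi^m$. Its rows and columns are indexed by the primes dividing $n_0$, and it is alternating after a rescaling of rows. We prove that
\[
\dl_{n_0/d}\equiv(\text{unit})\cdot\dl_{n_0}\cdot\det E_d \pmod{\pi^m}\qquad(d\mid n_0),
\]
where $E_d$ is the principal submatrix indexed by the primes dividing $d$. The other Kurihara numbers are given by bordered minors. The structure theorem then follows from the normal form of an alternating matrix.

Two devices make the proof short. First, we evaluate Kato's Euler system only on characters which are locally trivial at every prime dividing $Np$. These characters still detect every Kurihara number, and nothing varies at $p$ or at the bad primes. Second, we put the derivative classes into a generating polynomial. The Kolyvagin relations become a square linear system, which we solve.

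\subsection*{Organization of this article}
The theorem is stated and compared with earlier work in \S\ref{sec:statement}. Standard material is collected in \S\ref{sec:prelim}. The derivative classes are constructed in \S\ref{sec:kato} and related to Kurihara numbers in \S\ref{sec:erl}. The determinant formula and the theorem are proved in \S\ref{sec:proof}.

\section{The statement of the main theorem}\label{sec:statement}
\subsection{The setting}
\subsubsection{}
Let $p$ be an odd prime and $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ a newform. Fix an isomorphism $\mathbb{C}\simeq\overline{\Q}_p$. Let $F/\Q_p$ be generated by the $a_n$, with ring of integers $\cO$, uniformizer $\pi$ and residue field $\F$. Let $(\rho_f,V_f)$ be the cohomological Galois representation of $f$. Put $V=V_f(k/2)$, choose a stable lattice $T\subset V$, and put $W=V/T$ and $\Tb=T/\pi T$. For $\ell\nmid Np$, an arithmetic Frobenius $\Fr_\ell$ acts on $T$ with determinant $\ell$ and trace $a^\dagger_\ell=\ell^{1-k/2}a_\ell$. We write $\Sel(\Q,W)$ for the Bloch--Kato Selmer group and $\cX$ for its Pontryagin dual.

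We assume throughout that $\rho_f$ has \textbf{large image}: $\rho_f(G_{\Q(\mu_{p^\infty})})$ contains a conjugate of $\mathrm{SL}_2(\Z_p)$. Every $\mathrm{SL}_2(\Z_p)$-stable lattice in $F^2$ is homothetic to $\cO^2$, so the image contains $\mathrm{SL}_2(\Z_p)$ in some basis of $T$.

\subsubsection{}
Let $\cP_m$ be the set of primes $\ell\nmid Np$ with $\ell\equiv1$ and $a_\ell\equiv1+\ell^{k-1}$ modulo $\pi^m$. Let $\cN_m$ be the set of their square-free products, including $1$. For $n\in\cN_1$, let $I_n\subset\cO$ be generated by $\ell-1$ and $1-a_\ell+\ell^{k-1}$ for $\ell\mid n$, and let $\nu(n)$ count the prime factors of $n$. Fix a primitive root $\eta_\ell$ modulo each prime $\ell$, with discrete logarithm $\log_\ell$. For $x\in\Q$ put
\[
\lambda(x)=\frac1{2\Omega}\int_0^\infty\bigl(f(x+iy)+f(-x+iy)\bigr)\,y^{k/2-1}\,dy .
\]
This is the modular symbol which interpolates the central values of the even twists of $f$. Here $\Omega\in\mathbb{C}^\times$ is any period such that $\lambda(a/n)\in\cO$ whenever $(n,Np)=1$. The minimal integral normalization of \cite{Kim} is one such choice. The \textbf{Kurihara numbers} are
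\[
\dl_n=\sum_{a\in(\Z/n\Z)^\times}\lambda(a/n)\prod_{\ell\mid n}\log_\ell(a)\in\cO/I_n\qquad(n\in\cN_1).
\]
With $\ord_\pi(0)=\infty$, the invariants of the collection $\kn=\{\dl_n\}$ are
\begin{gather*}
\ord(\kn)=\min\{\nu(n):\dl_n\neq0\},\qquad
\partial^{(i)}(\kn)=\min\{\ord_\pi\dl_n:\nu(n)=i\},\\
\partial^{(\infty)}(\kn)=\min_{i\geq0}\partial^{(i)}(\kn).
\end{gather*}

\subsection{The main theorem}
Kato's Kolyvagin system $\ks^\Kato$ is recalled in \S\ref{subsec:kato}.

\begin{thm}[Kim]\label{thm:main}
Let $f\in S_k(\Gamma_0(N))$ be a newform and $p\geq3$, and assume that $\rho_f$ has large image.
\begin{enumerate}
\item $\ks^\Kato$ is non-trivial if and only if $\kn\neq0$.
\item Suppose that $\kn\neq0$, and put $\varrho=\ord(\kn)$. Then
\[
\Sel(\Q,W)\simeq(F/\cO)^{\oplus\varrho}\oplus\bigoplus_{i\geq0}(\cO/\pi^{e_i})^{\oplus2},
\]
where $2e_i=\partial^{(\varrho+2i)}(\kn)-\partial^{(\varrho+2i+2)}(\kn)$.
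\item In that case $\Sel(\Q,W)$ has corank $\varrho$, and its quotient by the maximal divisible submodule has length $\partial^{(\varrho)}(\kn)-\partial^{(\infty)}(\kn)$.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{subsec:end}.
\end{proof}
This is Main Theorem I of \cite{Kim}, together with the converse in (1). Main Theorem II there combines (1) with quoted results on the Iwasawa main conjecture and on Perrin-Riou's conjecture, which we do not revisit.

\subsection{Remarks on the proof and on earlier work}
\subsubsection{}
We quote Kato's construction of zeta elements with their reciprocity law (Theorem \ref{thm:kato}), local and global duality, basic properties of the Bloch--Kato conditions, and the Chebotarev theorem. No theorem on Kolyvagin systems is quoted; even the Kolyvagin relations are proved here.

\subsubsection{}
For elliptic curves the theorem goes back to \cite{Kur,KimE}. Other routes to structure theorems of this kind are due to Angurel \cite{Ang} and Kurihara--Sakamoto \cite{KS}. Angurel avoids the Cassels--Tate pairing by combining \cite{MR} with the functional equation. Kurihara and Sakamoto use Kolyvagin systems of rank $0$, Stark systems and \cite{Sak}. The fact that the $\dl_d$ for the divisors $d$ of a single integer suffice is due to them. Both works build on the rigidity theorem for Kolyvagin systems. Theorem \ref{thm:det} is a direct substitute for it.

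\subsubsection{}
Several ingredients are borrowed. Derivative classes and core vertices come from \cite{Kol,Rub,MR}, and our choice of auxiliary primes in Theorem \ref{thm:det} resembles Kolyvagin's exchange of primes \cite{McC}. Kolyvagin systems are built from determinants in Howard's Appendix~B to \cite{MR} and in \cite{MR16}. For Selmer groups as intersections of Lagrangians and for alternating matrices, see \cite{PR,BKLPR}. Tame primes at which Frobenius fixes no vector replace the cyclotomic tower in \cite[\S9.1]{Rub}. Proposition \ref{prop:divide} is an elementary relative of the divisibility results for Euler systems in \cite{BB,SK}.

\subsubsection{}
The invariants $\partial^{(i)}(\kn)$ involve every $n\in\cN_1$, and two kinds of $n$ need care. A comparison of $\kappa^\Kato_n$ with $\dl_n$ up to a constant, as in \cite[\S4]{Kim}, gives no information when that constant lies in $I_n$. Also, $\cP_1$ contains primes whose Frobenius is trivial on $\Tb$, and these are excluded in \cite{MR}. We cover both kinds. This is the only purpose of Proposition \ref{prop:divide} and of keeping the parameter $\eps$ in \S\ref{sec:proof}.

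\section{Selmer groups and modular symbols}\label{sec:prelim}
A \textbf{modulus} is a square-free positive integer prime to $Np$. When $m\geq1$ is given, we write $R=\cO/\pi^m$. For $\ell\nmid Np$ put
\[
P_\ell(X)=1-a_\ell^\dagger X+X^2 .
\]
If $\ell\in\cP_m$, then $P_\ell(X)=(X-1)^2$ in $R[X]$. A prime $r\nmid Np$ is \textbf{neutral} if $r\equiv1\pmod p$ and $P_r(1)\in\cO^\times$. In that case $\Fr_r-1$ is invertible on $T$, and $\HH^1(\Q_r,T/\pi^m)=0$.

\subsection{Galois cohomology}
\subsubsection{}
The determinant pairing identifies $T$ with $T^*(1)$. It gives perfect symmetric $R$-valued pairings $\langle\ ,\ \rangle_v$ on $\HH^1(\Q_v,T/\pi^m)$. Call a submodule \textbf{Lagrangian} if it is its own orthogonal complement. The image of $\HH^1_f(\Q_v,T)$ is Lagrangian, and these local conditions define $\Sel(\Q,W)[\pi^m]$; see \cite[Prop.~3.8]{BK} and \cite[\S\S1.3--1.5]{Rub}. We use global duality in two forms \cite[Thm.~1.7.3]{Rub}.
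\begin{itemize}
\item[(D1)] For global classes $c,c'$ we have $\sum_v\langle c,c'\rangle_v=0$.
\item[(D2)] Let $(\mathcal L_v)$ be Lagrangian local conditions, almost all unramified, whose Selmer group is zero. For a finite set $S$ of primes, the classes satisfying the conditions outside $S$ map bijectively onto $\bigoplus_{v\in S}\HH^1(\Q_v,T/\pi^m)/\mathcal L_v$.
\end{itemize}

The Euler polynomial of $f$ at $p$ does not vanish at $p^{-k/2}$, because $|a_p|\leq2p^{(k-1)/2}$ if $p\nmid N$ and $|a_p|\leq p^{k/2-1}$ otherwise. Hence $\exp^*$ identifies $\HH^1(\Q_p,V)/\HH^1_f(\Q_p,V)$ with the line $\mathrm{Fil}^0\mathbf D_{\mathrm{dR}}(V)$; see \cite[Thm.~4.1]{BK} and \cite[\S14.10]{Kat}. We identify this line with $F$ so that $\exp^*$ gives a surjection
\[
\sg:\HH^1(\Q_p,T)\to\cO\qquad\text{with kernel }\HH^1_f(\Q_p,T).
\]

\subsubsection{}
Fix $\gamma\in G_{\Q(\mu_{p^\infty})}$ acting on $T$ by $-1$. Passing to its prime-to-$p$ component, we assume that its profinite order is prime to $p$.

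A \textbf{split module} is a finitely generated $\cO$-module $M$ on which $G_\Q$ acts through a finite abelian $p$-group, with $G_{\Q_v}$ acting trivially for all $v\mid Np$. A character $\psi:G_\Q\to A^\times$ is \textbf{split} if $A(\psi)$ is. Since $\gamma$ acts on $T\otimes M$ by $-1$, each class in $\HH^1(\Q,T\otimes M)$ contains a unique cocycle vanishing at $\gamma$. We identify the class with this cocycle.

Let $\cZ_p$ be the module of continuous cocycles $G_{\Q_p}\to T$. For $v\mid N$ with $v\neq p$, let $\cZ_v$ be the module of cocycles $G_{\Q_v}\to T$ with class in $\HH^1_f$. For a modulus $n$, let $\cH_n(M)$ consist of the $c\in\HH^1(\Q,T\otimes M)$ such that
\begin{itemize}
\item $c|_{G_{\Q_v}}\in\cZ_v\otimes M$ for all $v\mid Np$, and
\item $c$ vanishes on inertia at every prime $\ell\nmid Npn$ which is not neutral.
\end{itemize}
The quotient of the module of continuous maps $G_{\Q_v}\to T$ by $\cZ_v$ is torsion-free, hence flat. So $\cZ_v\otimes M$ is indeed a module of cocycles, and for $M'\subset M$ we have
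\begin{equation}\label{eq:sub}
\cH_n(M')=\{c\in\cH_n(M):c\text{ takes values in }T\otimes M'\}.
\end{equation}
Thus $\cH_n$ is left exact. The map $\sg$ induces $\sg:\cH_n(M)\to M$. For $M=R$, its kernel is the Bloch--Kato Selmer group of $T/\pi^m$ relaxed at $n$.

We often use \eqref{eq:sub} as follows. Suppose that $A$ is a finite local $\cO$-algebra with socle $\F$. Then every non-zero element of $\cH_n(A(\psi))$ has a non-zero multiple in $\cH_n(\F)$. We call this \textbf{passing to the socle}.

\subsubsection{}\label{sss:xy}
For $\ell\nmid Np$, fix $\Fr_\ell\in G_{\Q_\ell}$ and an inertia element $\sigma_\ell$ which generates tame inertia and maps to $\eta_\ell\in(\Z/\ell\Z)^\times$. Modulo wild inertia, $\Fr_\ell\sigma_\ell\Fr_\ell^{-1}=\sigma_\ell^\ell$. Hence a cocycle $c$ with values in a module unramified at $\ell$ satisfies
\begin{equation}\label{eq:tame}
(\Fr_\ell-\ell)\,c(\sigma_\ell)=0 .
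\end{equation}

Let $\ell\in\cP_m$, let $A$ be a finite local $R$-algebra, and let $\psi$ be a split character unramified at $\ell$ with $(\psi(\ell)-1)^2=0$. The operator $\Phi_\ell=\Fr_\ell-1$ on $T\otimes A(\psi)$ has determinant zero. Write $\Phi^*_\ell$ for its adjugate, and put
\[
x_\ell(c)=\Phi_\ell^*\,c(\Fr_\ell),\qquad y_\ell(c)=c(\sigma_\ell).
\]
Both depend only on $\loc_\ell c$, and both lie in $\ker\Phi_\ell$.

Call $\ell$ \textbf{cyclic} if $\Fr_\ell\neq1$ on $\Tb$. Then $\Phi_\ell$ has a unit entry. So $\ker\Phi_\ell=\mathrm{im}\,\Phi_\ell^*$ is free of rank one and $\ker\Phi^*_\ell=\mathrm{im}\,\Phi_\ell$. In this case we choose a generator and regard $x_\ell,y_\ell$ as $A$-valued.

Now take $A=R$ and $\psi=1$. Evaluation at $\Fr_\ell$ and $\sigma_\ell$ gives
\[
\HH^1(\Q_\ell,T/\pi^m)\simeq\mathrm{coker}\,\Phi_\ell\oplus\ker\Phi_\ell ,
\]
and $\{y_\ell=0\}$ is the unramified Lagrangian. If $\ell$ is cyclic, then $x_\ell,y_\ell$ are coordinates. The line $\{x_\ell=0\}$ is then isotropic too, since it consists of homomorphisms into the isotropic line $\ker\Phi_\ell$. Therefore
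\begin{equation}\label{eq:pair}
\langle c,c'\rangle_\ell=\omega_\ell\bigl(x_\ell(c)y_\ell(c')+y_\ell(c)x_\ell(c')\bigr)\quad\text{with }\omega_\ell\in R^\times .
\end{equation}

\subsection{Auxiliary primes}
\begin{lem}\label{lem:cheb}
Let $c_1,c_2\in\HH^1(\Q,\Tb)$ be non-zero, let $m\geq1$, and let $\psi$ be a split character. There are infinitely many cyclic $q\in\cP_m$ with $\psi(q)=1$ at which $c_1$ and $c_2$ are unramified and non-zero.
\end{lem}
\begin{proof}
The field cut out by $\psi$ is unramified at $Np$, so it is linearly disjoint from $\Q(T,\mu_{p^\infty})$. Choose $\tau\in\ker\psi$ fixing $\mu_{p^\infty}$ and acting on $T$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $K$ be the field cut out by $\psi$, $T/\pi^m$ and $\mu_{p^m}$. As $\gamma$ is central in $\mathrm{Gal}(K/\Q)$ and acts by $-1$, we have $\HH^1(K/\Q,\Tb)=0$. So $c_i|_{G_K}$ is a non-zero homomorphism, and its image spans the irreducible module $\Tb$.

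It follows that $\{h\in G_K:c_i(h\tau)\in(\tau-1)\Tb\}$ is empty or a coset of a subgroup of index at least $3$. Two such sets cannot cover $G_K$. Take $h$ outside both, and apply the Chebotarev theorem to $h\tau$.
\end{proof}

The element $\tau$ also shows that $\cP_m$ contains infinitely many cyclic primes. For a product $d$ of distinct cyclic primes, put
\[
\cS(d)=\{c\in\cH_d(\F):\sg(c)=0\text{ and }x_q(c)=0\text{ for all }q\mid d\}.
\]
We call $d$ a \textbf{core vertex} if $\cS(d)=0$.

\begin{lem}\label{lem:core}
Given $m$ and $\psi$, any such $d$ becomes a core vertex after multiplication by at most $\dim\cS(d)$ cyclic primes $q\in\cP_m$ with $\psi(q)=1$. They can be chosen outside any finite set.
\end{lem}
\begin{proof}
Take $0\neq c\in\cS(d)$ and $q\nmid d$ with $x_q(c)\neq0$. For $c'\in\cS(dq)$, (D1) gives $\langle c,c'\rangle_q=0$, so $y_q(c')=0$. Thus $\cS(dq)\subset\cS(d)$, and $c\notin\cS(dq)$. Repeat.
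\end{proof}

\begin{lem}\label{lem:char}
Let $S$ be a finite set of primes and $(\beta_v)\in(\Z/p^j\Z)^S$. For infinitely many neutral primes $r$ there is a homomorphism $\xi:(\Z/r\Z)^\times\to\Z/p^j\Z$ with $\xi(v)=\beta_v$ for all $v\in S$.
\end{lem}
\begin{proof}
Let $\zeta$ generate $\mu_{p^j}$. As $p$ is odd, the primes in $S$ remain independent modulo $p^j$-th powers in $\Q(\zeta)$. By Kummer theory, some $g\in G_{\Q(\zeta)}$ multiplies each $v^{1/p^j}$ by $\zeta^{\beta_v}$. So does $g\gamma$, whose trace on $\Tb$ is the opposite of that of $g$. We may therefore assume that this trace is not $2$. Choose a prime $\mathfrak r\mid r$ of $\Q(\Tb,\zeta,S^{1/p^j})$ with Frobenius $g$. Then $r$ is neutral, and we define $\xi$ by $a^{(r-1)/p^j}\equiv\zeta^{\xi(a)}\pmod{\mathfrak r}$.
\end{proof}

\subsection{Modular symbols}
For a modulus $n$, let $G_n$ be the largest $p$-group quotient of $(\Z/n\Z)^\times=\mathrm{Gal}(\Q(\zeta_n)/\Q)$, where $\zeta_n$ is the standard complex primitive $n$-th root of unity. Let $\Gamma_n$ be the quotient of $G_n$ by the classes of the primes dividing $Np$. Thus $\cO[\Gamma_n]$ is a split module. Summing over $a\in(\Z/n\Z)^\times$, put
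\[
\theta_n=\sum_a\lambda(a/n)[a]^{-1}\in\cO[G_n],\qquad\mathfrak g_n=\sum_a\zeta_n^a[a]^{-1}\in\Z_p[\Gamma_n].
\]
The coefficients of $\mathfrak g_n$ lie in $\Z_p$ because $[p]=1$ in $\Gamma_n$. Its augmentation is $\pm1$, so it is a unit.

The Hecke relation reads $a^\dagger_\ell\lambda(x)=\lambda(\ell x)+\sum_{b\bmod\ell}\lambda((x+b)/\ell)$. This relation and the vanishing of the sum of the $\ell$-th roots of unity show that, under the natural projections,
\begin{equation}\label{eq:theta}
\theta_{n\ell}\mapsto-[\ell]^{-1}P_\ell([\ell])\,\theta_n,\qquad\mathfrak g_{n\ell}\mapsto-[\ell]^{-1}\mathfrak g_n .
\end{equation}
If $\chi$ is a character of $\Gamma_n$ of conductor $n$, then Birch's formula \cite[I.8]{MTT} says that $\chi(\theta_n/\mathfrak g_n)$ is $L(f,\chi,k/2)$ times a non-zero constant independent of $n$ and $\chi$.

\section{Kato's zeta elements and their derivatives}\label{sec:kato}
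\subsection{Split Euler systems}\label{subsec:kato}
\begin{thm}[Kato]\label{thm:kato}
There are classes $z_n^\Kato\in\HH^1(\Q(\zeta_n),T)$, indexed by the moduli and unramified outside $p$, with the following properties.
\begin{enumerate}
\item The corestriction of $z^\Kato_{n\ell}$ is $(1-\ell^{-1}a_\ell^\dagger\Fr_\ell^{-1}+\ell^{-1}\Fr_\ell^{-2})z_n^\Kato$.
\item There is a constant $C_0\neq0$ such that, for all $n$ and all even $\chi$ of conductor $n$,
\[
\sum_{\sigma\in\mathrm{Gal}(\Q(\zeta_n)/\Q)}\chi(\sigma)\exp^*(\loc_p\,\sigma z_n^\Kato)=C_0\,L^{(p)}(f,\chi,k/2).
\]
Here $L^{(p)}$ omits the Euler factor at $p$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Prop.~8.12, Thms.~9.7 and 12.5, \S13]{Kat}. We take the normalization recalled in \cite[\S3.1]{Kim}.
\end{proof}

Let $D_n=\prod_{\ell\mid n}\sum_{i=1}^{\ell-2}i\sigma_\ell^i$. The system $\ks^\Kato$ consists of the classes $\kappa_n^\Kato\in\HH^1(\Q,T/I_nT)$, for $n\in\cN_1$, which restrict to $D_nz_n^\Kato$ over $\Q(\zeta_n)$. This restriction map is injective.

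\begin{defn}
A \textbf{split Euler system} is a family $z_n\in\cH_n(\cO[\Gamma_n])$, indexed by the moduli, such that $z_{n\ell}$ projects to $P_\ell([\ell])z_n$.
\end{defn}

The polynomial in Theorem \ref{thm:kato}(1) is $P_\ell-(\ell-1)h_\ell$, where $h_\ell=\ell^{-1}(X^2-a_\ell^\dagger X)$. As in \cite[\S9.6]{Rub}, we correct it by putting
\[
z'_n=\sum_{d\mid n}\mathrm{res}\Bigl(\prod_{\ell\mid n/d}h_\ell(\Fr_\ell^{-1})\,z_d^\Kato\Bigr)\in\HH^1(\Q(\zeta_n),T).
\]
Separating the divisors of $n\ell$ according to divisibility by $\ell$, we see that $z'_{n\ell}$ corestricts to $P_\ell(\Fr_\ell^{-1})z'_n$. Let
\[
z_n^{\mathrm K}=\mathrm{cor}_{\Q(\zeta_n)/\Q}(z_n'\otimes1)\in\HH^1(\Q,T\otimes\cO[G_n]).
\]
This class is unramified outside $pn$, and it restricts to $\sum_\sigma\sigma z'_n\otimes[\sigma]$ over $\Q(\zeta_n)$. Moreover $z^{\mathrm K}_{n\ell}$ projects to $P_\ell([\ell])z_n^{\mathrm K}$. Pushing forward along $G_n\to\Gamma_n$, we obtain a split Euler system $z^{\mathrm K}$.

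\subsection{Derivative classes}
We write $A[\eps]=A[X]/(X^2)$ and $t^d=\prod_{\ell\mid d}t_\ell$.

\begin{prop}\label{prop:derive}
Let $z$ be a split Euler system, $A$ a finite local $R$-algebra, and $\psi:\Gamma_n\to A^\times$ a character. Let $L\in\cN_m$ be prime to $n$, with $\psi(\ell)=1$ for all $\ell\mid L$. Then $\psi$ has a split lift $\psi_\eps$ to $A[\eps]$ with $\psi_\eps(\ell)=1+\eps$ for $\ell\mid L$, and there are classes $\kappa_d\in\cH_{nd}(A[\eps](\psi_\eps))$ for $d\mid L$ such that
\begin{equation}\label{eq:KS}
y_\ell(\kappa_d)=0,\qquad x_\ell(\kappa_{d\ell})=0,\qquad y_\ell(\kappa_{d\ell})=x_\ell(\kappa_d)\qquad(d\ell\mid L).
\end{equation}
Modulo $\eps$, the class $\kappa_1$ is a unit multiple of $\psi(z_n)$.
\end{prop}
\begin{proof}
Lemma \ref{lem:char}, with $j$ large, gives additive characters $\xi$ and $\xi_\ell$ $(\ell\mid L)$ such that
\[
\xi(v)=0\ \ (v\mid Np),\qquad\xi(v)=1\ \ (v\mid L),\qquad(\log_\ell+\xi_\ell)(\Fr_v)=0\text{ in }R\ \ (v\mid NpL).
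\]
They are defined modulo a product $r$ of neutral primes not dividing $n$. Let $B=A[X,t_\ell:\ell\mid L]/(X^4,t_\ell^2)$. For $d\mid L$ put
\[
\Psi_d=\psi\cdot(1+X)^\xi\prod_{\ell\mid d}\bigl(1+t_\ell(\log_\ell+\xi_\ell)\bigr):\Gamma_{nrd}\to B^\times,\qquad c_d=\Psi_d(z_{nrd}).
\]
For $\ell\mid d$ we have $\Psi_d(\Fr_\ell)=1+X$ and $\Psi_d(\sigma_\ell)=1+t_\ell$. Since $P_\ell(1+X)=X^2$, the Euler relation reads
\begin{equation}\label{eq:euler}
c_d|_{t_\ell=0}=X^2c_{d/\ell}.
\end{equation}
Let $\widetilde\kappa_d$ be the coefficient of $t^d$ in $c_d$. Let $\kappa_d$ and $\psi_\eps$ be the reductions of $\widetilde\kappa_d$ and $\Psi_1$ modulo $X^2$. By \eqref{eq:euler}, $c_d\equiv\kappa_dt^d$ modulo $X^2$. So $\kappa_d\in\cH_{nd}(A[\eps](\psi_\eps))$ by \eqref{eq:sub}, which includes the first relation in \eqref{eq:KS}. The assertion on $\kappa_1$ holds because the Euler factors at neutral primes are units.

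Fix $\ell\mid d$. We claim that $c_d$ is a coboundary on $G_{\Q_\ell}$. Modulo $[\sigma_\ell]-1$, the cocycle $z_{nrd}$ is a multiple of $z_{nrd/\ell}$, so it vanishes at $\sigma_\ell$. After subtracting a coboundary, $z_{nrd}$ therefore vanishes on inertia at $\ell$. Its values on $G_{\Q_\ell}$ are then invariant under inertia. So they are multiples of $\sum_{i=0}^{h-1}[\sigma_\ell]^i$, where $h$ is the order of $\sigma_\ell$ in $\Gamma_{nrd}$. Now $h$ is odd, and $h=0$ in $B$ since $(1+t_\ell)^h=1$. Hence $\Psi_d$ sends this sum to $h+\binom h2t_\ell=0$, which proves the claim.

Thus $c_d(\Fr_\ell)=\Phi w$ and $c_d(\sigma_\ell)=t_\ell w$ for some $w\in T\otimes B$, where $\Phi=\Fr_\ell-1$. The matrix $\Phi$ involves none of the variables $t_q$, and its determinant is $X^2$. So
\[
\Phi^*c_d(\Fr_\ell)=X^2w .
\]
The coefficient of $t^d$ in this identity gives $x_\ell(\kappa_d)=0$. By \eqref{eq:euler}, the coefficient of $t^{d/\ell}$ gives $X^2\Phi^*\widetilde\kappa_{d/\ell}(\Fr_\ell)=X^2\widetilde\kappa_d(\sigma_\ell)$. As this holds modulo $X^4$, we obtain $x_\ell(\kappa_{d/\ell})=y_\ell(\kappa_d)$.
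\end{proof}

We write $\kb_d=\kb_d(z)$ for $\kappa_d$ modulo $\eps$. For fixed auxiliary characters it is linear in $z$.

\section{The explicit reciprocity law on split characters}\label{sec:erl}
\subsection{Removing the period constant}
There is $C\in F^\times$ such that
\begin{equation}\label{eq:erl}
\sg(z_n^{\mathrm K})=C\,\theta_n/\mathfrak g_n\quad\text{in }F[\Gamma_n]\text{ for every modulus }n .
\end{equation}
Indeed, by \eqref{eq:theta} both sides satisfy the same norm relations. So it suffices to compare them on characters $\chi$ of $\Gamma_n$ of conductor $n$. For these, only the term $d=n$ of $z'_n$ contributes. Since $\chi(p)=1$, the Euler factor at $p$ is a non-zero constant. Theorem \ref{thm:kato}(2) and Birch's formula now give \eqref{eq:erl} with $C\neq0$. We may take $C$ in $F$ because $\sg(z^{\mathrm K}_n)$ and $\theta_n/\mathfrak g_n$ lie in $\cO[\Gamma_n]$.

We do not compute $C$. Instead we show that $z^{\mathrm K}$ can be divided by it.

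\begin{prop}\label{prop:divide}
Let $z$ be a split Euler system with $\sg(z_n)\equiv0\pmod\pi$ for all $n$. Then $z/\pi$ is a split Euler system.
\end{prop}
\begin{proof}
By \eqref{eq:sub} it suffices to show that each $z_n$ vanishes modulo $\pi$. Put $a=2|\Gamma_n|$ and $g=\dim\cS(1)$, and take $j>a(g+1)$. By Lemma \ref{lem:char} there is a split character with values in $A_0=\F[Y]/(Y^j)$, defined modulo a neutral prime $r\nmid n$, which takes the value $1+Y$ at each $\ell\mid n$. We let $G_\Q$ act on $A_0$ through it. Its product with the tautological character of $\Gamma_n$ is a character $\psi$ with values in $A=A_0[\Gamma_n]$. By Lemma \ref{lem:core} there is a core vertex $n_0$ prime to $nr$, with $\nu(n_0)\leq g$ and $\psi(q)=1$ for $q\mid n_0$. On subquotients of $A(\psi)$, consider the left exact functor
\[
\cS'(M)=\{c\in\cH_{nn_0}(M):\sg(c)=0\text{ and }x_q(c)=0\text{ for all }q\mid n_0\}.
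\]

Let $c\in\cS'(A_0)$ and $\ell\mid n$. The determinant of $\Fr_\ell-\ell$ on $T\otimes A_0$ is a polynomial of degree exactly two in $Y$, so it divides $Y^2$ in $A_0$. By \eqref{eq:tame}, $Y^2c$ is unramified at $n$. Passing to the socle and using $\cS(n_0)=0$, we get $Y^2c=0$. Since $A(\psi)$ has a filtration with $|\Gamma_n|$ graded pieces $A_0$, it follows that $Y^a$ kills $\cS'(A(\psi))$.

Apply Proposition \ref{prop:derive} to $\psi$, with $m=1$ and $L=n_0$. By hypothesis, $\sg(\kb_d)=0$ for all $d\mid n_0$. We show by induction on $i=\nu(n_0/d)$ that $Y^{a(i+1)}\kb_d=0$. Indeed, \eqref{eq:KS} and the induction hypothesis put $Y^{ai}\kb_d$ in $\cS'(A(\psi))$. In particular $Y^{j-1}\kb_1=0$, so $\kb_1$ vanishes modulo $Y$. But its reduction modulo $Y$ is a unit multiple of $z_n\bmod\pi$.
\end{proof}

The elements $\theta_n/\mathfrak g_n$ are integral. Applying the proposition $\ord_\pi C$ times if this number is positive, we find that
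\[
z^{\mathrm{an}}:=C^{-1}z^{\mathrm K}\ \text{ is a split Euler system, with }\ \sg(z_n^{\mathrm{an}})=\theta_n/\mathfrak g_n .
\]

\subsection{From derivative classes to Kurihara numbers}
From now on we use Proposition \ref{prop:derive} with $A=R$, $n=1$ and $\psi=1$. We write $\doteq$ for equality up to a unit of $R$.

\begin{prop}\label{prop:compare}
For every $d\mid L$ and every choice of auxiliary characters, we have $\sg(\kb_d(z^{\mathrm{an}}))\doteq\dl_d$ and $\kb_d(z^{\mathrm K})\doteq\kappa_d^\Kato$ modulo $\pi^m$.
\end{prop}
\begin{proof}
Let $\mu_n\in\cO[G_n]$ be either $\theta_n$, or a fixed coordinate of $z_n^{\mathrm K}(g)$ for a fixed $g\in G_\Q$. Let $\mathrm{Log}:\cO[G_d]\to R$ be the linear map $[a]\mapsto\prod_{\ell\mid d}\log_\ell a$. We claim that
\begin{equation}\label{eq:lead}
\Psi_d(\mu_{rd})|_{X=0}=u\cdot\mathrm{Log}(\mu_d)\,t^d,\qquad u=\pm\prod_{q\mid r}P_q(1)\in R^\times,
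\end{equation}
with the sign $+$ in the second case.

Work in $R[t_\ell,s_\ell:\ell\mid d]/(t_\ell^2,s_\ell^2)$, and let $J$ be the ideal generated by the variables. For $e\mid d$, let $M_e$ be the value of $\mu_{re}$ at the character
\[
\prod_{\ell\mid e}(1+t_\ell\log_\ell)\prod_{\ell\mid d}(1+s_\ell\xi_\ell).
\]
Then $M_e\in Rt^e+J^{\nu(e)+1}$, by induction on $e$. Indeed, for $\ell\mid e$ the Euler factor at $\ell$ lies in $J^2$, so $M_e|_{t_\ell=0}\in J^2M_{e/\ell}\subset J^{\nu(e)+1}$. Thus every monomial of $M_e$ of degree at most $\nu(e)$ is divisible by $t^e$.

Consequently the substitutions $s=t$ and $s=0$ send $M_d$ to the same multiple of $t^d$. The first gives the left side of \eqref{eq:lead}. The second gives the right side, by the norm relations at the primes dividing $r$. This proves the claim.

Since $\mathrm{Log}(\theta_d)=\pm\dl_d$ and $\mathfrak g_{rd}$ is a unit, the first assertion follows. Next, \eqref{eq:lead} gives $\kb_d(z^{\mathrm K})=u\cdot\mathrm{Log}\circ z_d^{\mathrm K}$, whose restriction to $\Q(\zeta_d)$ is $uD_dz'_d$. The operator $D_\ell$ acts on classes coming from $\Q(\zeta_{d/\ell})$ by $(\ell-1)(\ell-2)/2$, which is zero in $R$. Hence $D_dz_d'=D_dz_d^\Kato$ modulo $\pi^m$.
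\end{proof}

\section{A determinant argument}\label{sec:proof}
\subsection{Overview of the strategy}
At a core vertex, half of the local coordinates of a global class determine the other half. Combined with \eqref{eq:KS}, this gives a linear system for the generating polynomial of the $\kappa_d$. By Cramer's rule, its solution is a power series $U$ times a vector of minors. The $\ell$-th component of the solution does not involve $t_\ell$, and neither does the $\ell$-th minor. This forces $U$ to be constant modulo $\eps$.

\subsection{The matrix of a core vertex}
Let $n_0\in\cN_m$ be a core vertex and $g=\nu(n_0)$. Passing to the socle, we see that no non-zero $c\in\cH_{n_0}(R)$ is killed by $\sg$ and all $x_q$ with $q\mid n_0$. By (D2), the map $x=(x_q)_{q\mid n_0}$ identifies $\{c\in\cH_{n_0}(R):\sg(c)=0\}$ with $R^g$. On this module we therefore have
\[
y=Ex
\]
for a $g\times g$ matrix $E$ over $R$, and $\Sel(\Q,W)[\pi^m]\simeq\ker E$. By (D1) with $c=c'$ and \eqref{eq:pair}, the matrix $\mathrm{diag}(\omega_q)E$ is alternating. For $d\mid n_0$, let $E_d$ be the principal submatrix indexed by the primes dividing $d$.

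\begin{lem}\label{lem:alt}
\begin{enumerate}
\item The minors of $E$ of size $g-i$ generate $\Fitt_i(\cX)R$. If $g-i$ is even and non-negative, one principal minor of that size generates this ideal.
\item We have $\cX\simeq\cO^{\varrho'}\oplus\bigoplus_{i\geq0}(\cO/\pi^{e'_i})^{\oplus2}$ for some $\varrho'$ and $e'_0\geq e_1'\geq\cdots$. If $m>e'_0$, then $g\equiv\varrho'\pmod2$.
\end{enumerate}
\end{lem}
Here minors of size at most $0$ are understood to be $1$.
\begin{proof}
The transpose of $E$ presents $\cX/\pi^m\cX$, which gives the first assertion. Lift $\mathrm{diag}(\omega_q)E$ to an alternating matrix over $\cO$. If the lift is non-zero, choose an entry of least valuation $\alpha_1$. Use the principal $2\times2$ block containing it to clear the rest of those two rows and columns. The remaining block is alternating and divisible by $\pi^{\alpha_1}$. Its principal minors, multiplied by the determinant of the first block, are principal minors of the original matrix.

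By induction, the non-zero elementary divisors are $\pi^{\alpha_1},\pi^{\alpha_1},\dots,\pi^{\alpha_s},\pi^{\alpha_s}$ with $\alpha_1\leq\dots\leq\alpha_s$. Moreover, for $j\leq s$ some principal minor of size $2j$ has valuation $2(\alpha_1+\dots+\alpha_j)$. This proves (1). For (2), take $\pi^{m-1}$ to kill the torsion of $\cX$, and compare the elementary divisors of $E$ with those of $\cX/\pi^m\cX$.
\end{proof}

\subsection{The determinant formula}
\begin{thm}\label{thm:det}
Let $z$ be a split Euler system and $n,n_0\in\cN_m$, with $n_0$ a core vertex. For a suitable common multiple $L\in\cN_m$ of $n$ and $n_0$, the derivative classes have the following properties.
\begin{enumerate}
\item If $n\mid n_0$, then $\sg(\kb_n)=\pm\sg(\kb_{n_0})\det E_{n_0/n}$.
\item In all cases, $\sg(\kb_n)\in\sg(\kb_{n_0})\,\Fitt_{\nu(n)}(\cX)$.
\item If $\sg(\kb_{n_0})=0$, then $\kb_n=0$.
\end{enumerate}
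\end{thm}
\begin{proof}
For $\ell\in\cP_m$, define maps $u_\ell,w_\ell$ on cocycles and a matrix $Q_\ell$ as follows.
\[
\begin{array}{l|ccc}
&u_\ell&w_\ell&Q_\ell\\\hline
\ell\mid n_0&x_\ell&y_\ell&1\\
\ell\nmid n_0,\ \ell\text{ cyclic}&y_\ell&x_\ell&1\\
\ell\text{ not cyclic}&y_\ell&c\mapsto c(\Fr_\ell)&\Phi_\ell^*
\end{array}
\]
The values are scalars in the first two rows and vectors of length two in the third. In each case $(u_\ell,w_\ell)$ are coordinates on $\HH^1(\Q_\ell,\Tb)$, and $\{u_\ell=0\}$ is Lagrangian. For a multiple $L\in\cN_m$ of $n_0$, write $u=(u_\ell)_{\ell\mid L}$ and $w=(w_\ell)_{\ell\mid L}$. By (D2),
\begin{equation}\label{eq:coord}
(\sg,u)\text{ is a system of coordinates on }\cH_L(\F).
\end{equation}

\emph{Step 1: the choice of $L$.} Let $L_0=\mathrm{lcm}(n,n_0)$, and let $h\in\cH_{L_0}(\F)$ be the class with $\sg(h)=1$ and $u(h)=0$. For each of the finitely many non-zero $c\in\cH_{L_0}(\F)$, Lemma \ref{lem:cheb} gives a cyclic $q\in\cP_m$, prime to $L_0$, with $x_q(c)\neq0$ and $x_q(h)\neq0$. Choose these primes distinct, let $L_1$ be their product, and put $L=L_0L_1$. For $q\mid L_1$, let $h_q\in\cH_L(\F)$ have $u_q=1$ and all its other coordinates \eqref{eq:coord} zero.

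We claim that for each $\ell\mid L_0$ the classes $\loc_\ell h_q$ span the Lagrangian $\{u_\ell=0\}$. Suppose not. By local duality and \eqref{eq:coord}, there is a non-zero $c\in\cH_{L_0}(\F)$, with all coordinates other than $u_\ell$ zero, such that $\langle c,h_q\rangle_\ell=0$ for all $q\mid L_1$. Then (D1) gives $\langle c,h_q\rangle_q=0$. So $x_q(c)=0$ for all $q\mid L_1$, contrary to the choice of $L_1$.

\emph{Step 2: the linear system.} Apply Proposition \ref{prop:derive} to this $L$, and put $H=\cH_L(R[\eps](\psi_\eps))$. Passing to the socle shows that $(\sg,u)$ is injective on $H$. The ring $R[\eps]$ is self-injective. Hence there are a vector $b$ and a square matrix $B$ over it with
\begin{equation}\label{eq:linear}
w=b\,\sg+Bu\qquad\text{on }H .
\end{equation}
Evaluate this on $h$ and $h_q$, viewed in the socle of $H$. By Step 1 we find:
\begin{itemize}
\item[($*$)] $b_q$ is a unit for $q\mid L_1$, and for $\ell\mid L_0$ the blocks $B_{\ell q}$ $(q\mid L_1)$ span the target of $w_\ell$ modulo the maximal ideal.
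\end{itemize}
Put $Q=\mathrm{diag}(Q_\ell)$ and $\mathbf E=QB$. Evaluating \eqref{eq:linear} on $\eps\cH_{n_0}(R)$ shows that the principal block of $\mathbf E$ indexed by $n_0$ reduces to $E$ modulo $\eps$.

Let the $t_\ell$ now be free variables. Write $d\triangle n_0=dn_0/\gcd(d,n_0)^2$, and form
\[
\ks(t)=\sum_{d\mid L}\kappa_{d\triangle n_0}\,t^d,\qquad v=Qw(\ks(t)).
\]
The relations \eqref{eq:KS} say that
\[
v_\ell\text{ does not involve }t_\ell,\qquad u_\ell(\ks(t))=t_\ell v_\ell .
\]
With $t=\mathrm{diag}(t_\ell)$, equation \eqref{eq:linear} therefore gives $(1-\mathbf Et)v=Qb\cdot\sg(\ks(t))$. Put
\[
\Delta=\det(1-\mathbf Et),\qquad\Theta=\mathrm{adj}(1-\mathbf Et)\,Qb,\qquad U=\sg(\ks(t))/\Delta .
\]
Here $U$ is a power series, since $\Delta(0)=1$. The solution of the system is $v=U\Theta$.

\emph{Step 3: $\Theta_\ell$ does not involve $t_\ell$.} By Cramer's rule, an entry of $\Theta$ is the determinant of $1-\mathbf Et$ with the corresponding column replaced by $Qb$. If $\ell$ is cyclic, this removes the only column containing $t_\ell$. Otherwise one such column remains. The coefficient of $t_\ell$ is then the determinant of a matrix whose two rows of index $\ell$ have $Q_\ell$ as a left factor. It vanishes because $\det Q_\ell=0$.

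\emph{Step 4: $U$ is constant modulo $\eps$.} Put $U_\ell=U-U|_{t_\ell=0}$. Neither $v_\ell$ nor $\Theta_\ell$ involves $t_\ell$, so
\[
U_\ell\,\Theta_\ell=0 .
\]
For $q\mid L_1$, the constant term $b_q$ of $\Theta_q$ is a unit, so $U_q=0$. Thus $U$ lies in the local ring $\Lambda=R[\eps][[t_\ell:\ell\mid L_0]]$.

Now let $\ell\mid L_0$. The identity $(1-\mathbf Et)\Theta=\Delta Qb$ gives $\Theta_\ell=Q_\ell\Theta_\ell'$, where $\Theta'=\Delta b+Bt\Theta$. Expand $\Theta'_\ell$ in the variables $t_q$ $(q\mid L_1)$, with coefficients in $\Lambda$. Since $U_\ell\in\Lambda$, each coefficient is killed by $U_\ell Q_\ell$. Modulo the variables of $\Lambda$, the constant coefficient is $b_\ell$ and the coefficient of $t_q$ is $B_{\ell q}b_q-B_{qq}b_\ell$. By ($*$) and Nakayama's lemma, the coefficients span the whole free $\Lambda$-module. Hence $U_\ell Q_\ell=0$.

If $\ell$ is cyclic, this says $U_\ell=0$. Otherwise we take traces: $\mathrm{tr}\,Q_\ell=2(1+\eps)-2=2\eps$, so $\eps U_\ell=0$. In both cases $U_\ell\equiv0\pmod\eps$. Thus $U\equiv U(0)$, that is,
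\begin{equation}\label{eq:master}
\sum_{d\mid L}\sg(\kb_{d\triangle n_0})\,t^d\equiv\sg(\kb_{n_0})\cdot\det(1-\mathbf Et)\pmod\eps .
\end{equation}

\emph{Step 5: comparing coefficients.} Take the coefficient of $t^{n\triangle n_0}$ in \eqref{eq:master}. If $n\mid n_0$, we obtain (1). In general write $n=n_1n_2$ with $n_1=\gcd(n,n_0)$. The coefficient of the determinant is a signed sum of determinants of matrices obtained by bordering $E_{n_0/n_1}$ with $\nu(n_2)$ rows and columns. Expanding along the new rows and then the new columns writes each as a combination of minors of $E$ of size at least $g-\nu(n)$. So (2) follows from Lemma \ref{lem:alt}(1).

Finally, if $\sg(\kb_{n_0})=0$, then $U\equiv0\pmod\eps$. So $\sg$ and $u$ kill $\ks(t)$ modulo $\eps$. As $(\sg,u)$ is injective on $\cH_L(R)$, this gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}
\subsubsection{The structure of the Selmer group}
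Apply Theorem \ref{thm:det} to $z^{\mathrm{an}}$ and use Proposition \ref{prop:compare}. For every $m$, every core vertex $n_0\in\cN_m$ and every $n\in\cN_m$, we obtain in $\cO/\pi^m$
\begin{align}
\dl_n&\in\dl_{n_0}\Fitt_{\nu(n)}(\cX),\label{eq:lower}\\
\dl_n&\doteq\dl_{n_0}\det E_{n_0/n}\qquad\text{if }n\mid n_0.\label{eq:exact}
\end{align}
Assume that $\kn\neq0$. Put $\partial=\partial^{(\infty)}(\kn)<\infty$ and $f_i=\ord_\pi\Fitt_i(\cX)$. By Lemma \ref{lem:alt}(2),
\[
f_i=\infty\quad(i<\varrho'),\qquad f_{\varrho'+2j}=2\sum_{i\geq j}e'_i .
\]

Note that $\ord_\pi\dl_n=a<\infty$ forces $n\in\cN_{a+1}$. Choose $n$ with $\ord_\pi\dl_n=\partial$, and use \eqref{eq:lower} with $m=\partial+1$. It shows that $\ord_\pi\dl_{n_0}=\partial$ for every core vertex $n_0\in\cN_{\partial+1}$.

Next, let $n$ be arbitrary with $\ord_\pi\dl_n=a<\infty$. Then \eqref{eq:lower} with $m=a+1$ gives $a\geq\partial+f_{\nu(n)}$. Hence
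\begin{equation}\label{eq:ineq}
\partial^{(i)}(\kn)\geq\partial+f_i\qquad\text{for all }i\geq0 .
\end{equation}

Now let $i=\varrho'+2j$ and take $m>\partial+f_{\varrho'}$. By Lemma \ref{lem:core} there is a core vertex $n_0\in\cN_m$ with $g=\nu(n_0)\geq i$. By Lemma \ref{lem:alt}, $g-i$ is even, and $\det E_{n_0/n}$ has valuation $f_i$ for some $n\mid n_0$ with $\nu(n)=i$. So \eqref{eq:exact} shows that \eqref{eq:ineq} is an equality for this $i$. Therefore
\[
\ord(\kn)=\varrho',\qquad\partial^{(\varrho'+2j)}(\kn)=\partial^{(\infty)}(\kn)+2\sum_{i\geq j}e'_i\qquad(j\geq0).
\]
Thus $\varrho=\varrho'$ and $e_j=e'_j$, which proves parts (2) and (3).

\subsubsection{The non-triviality of Kato's Kolyvagin system}
Write $C=C_1/C_2$ with $C_1,C_2\in\cO$, so that $C_2z^{\mathrm K}=C_1z^{\mathrm{an}}$. By Proposition \ref{prop:compare},
\[
C_2\,\sg(\kappa_d^\Kato)\doteq C_1\dl_d\quad\text{in }\cO/\pi^m\qquad(d\in\cN_m).
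\]
If $\kn\neq0$, take $m>\partial+\ord_\pi C_1$ and let $d$ be a core vertex. The right side is non-zero, so $\kappa_d^\Kato\neq0$.

Suppose instead that $\kn=0$, and let $n\in\cN_m$. Choose a core vertex $n_0\in\cN_{m+\ord_\pi C_2}$. The same relation gives $\sg(\kappa^\Kato_{n_0})\equiv0\pmod{\pi^m}$. Theorem \ref{thm:det}(3), applied to $z^{\mathrm K}$, then gives $\kappa_n^\Kato\equiv0\pmod{\pi^m}$. As $m$ and $n$ were arbitrary, $\ks^\Kato$ is trivial. This proves part (1). \qed

\end{document}
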